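\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Arbitrary leaves for maximum packings with block size four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n \equiv 0,3 \pmod{12}$, a maximum packing of $4$-cliques in $K_n$ misses the edges of a $2$-regular graph. Chang, Dukes and Feng proved that every $2$-regular graph of order $n$ arises this way when $n>10^7$. We lower the bound to $n \ge 555$ and settle many smaller orders, so that only $42$ values of $n$ remain undecided. We also solve their open problem for $n \equiv 6,9 \pmod{12}$, showing that every graph with a feasible degree sequence is the leave of a maximum packing when $n \ge 2421$.
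\end{abstract}

\maketitle

\section{Introduction}

A \emph{packing} of order $n$ is, throughout this paper, a family of $4$-subsets (\emph{blocks}) of an $n$-set of \emph{points} in which no pair of points is covered twice. Its \emph{leave} is the graph on all $n$ points formed by the uncovered pairs. A block covers six pairs, three at each of its points, so every leave $L$ satisfies
\begin{equation}
\label{nec}
\deg_L(v) \equiv n-1 \pmod 3 \text{ for all } v, \qquad |E(L)| \equiv \tbinom n2 \pmod 6 .
\end{equation}
Call a simple graph of order $n$ \emph{admissible} if it satisfies (\ref{nec}) with as few edges as possible. A packing with an admissible leave is maximum, and is denoted MP$(n,4)$. Brouwer \cite{Brouwer} showed that these exist apart from a few small orders. The finer question is which admissible graphs are leaves.

If $3 \nmid n$, there are at most two admissible graphs, and each is a leave once $n \ge 94$; see \cite[Section 5]{CDF}. Multiples of three allow much more variety. The admissible graphs for $n \equiv 0,3 \pmod{12}$ are the $2$-regular ones, and those for $n \equiv 6,9 \pmod{12}$ are the graphs with degree sequence $8,2,\dots,2$ or $5,5,2,\dots,2$.

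Among $2$-regular leaves, unions of triangles come from Steiner systems, Hamilton cycles were obtained by Colbourn and Ling \cite{CL}, and unions of $4$-cycles by Dukes, Feng and Ling \cite{DFL}. The general decomposition theorems in \cite{BKLO,Keevash} show that all sufficiently large admissible graphs are leaves, but state no explicit bound. Chang, Dukes and Feng \cite{CDF} proved that $n>10^7$ suffices in the $2$-regular case, and asked for an explicit bound in the classes $6,9 \pmod{12}$. We know of no later progress on either question.

Here we show that $n \ge 555$ suffices in the $2$-regular case (Theorem~\ref{main}), and that $n \ge 2421$ suffices in the classes $6,9 \pmod{12}$ (Theorem~\ref{irregular}). Since $3C_3 \cup C_6$ is not a leave \cite{CDF}, the best conceivable form of the first result is `all $n \ge 24$'. We fall short of this by $42$ orders, which are listed at the end.

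Section~\ref{background} collects the known designs that we use. Section~\ref{switches} produces small designs in which two uncovered pairs can be traded for two others. Section~\ref{regular} treats $2$-regular leaves. We take from \cite{CL,CDF} the idea of joining leave cycles through subdesigns that overlap in three points, and from \cite{CDF} the use of a truncated TD$(9,m)$ with weight three. The new step is to encode the entire leave by a plane graph of bandwidth at most three, and to let every block of size $8$ or $9$ carry a part of that graph. Section~\ref{other} deals with the irregular leaves. No new computer search is needed.

\section{Background}
\label{background}

\subsection{Group divisible and pairwise balanced designs}

A \emph{group divisible design} (GDD) consists of a point set partitioned into \emph{groups}, together with blocks that cover each pair from different groups once and cover no other pair. Its \emph{type} lists the group sizes, in exponential notation. It is a $4$-GDD if all blocks have size four. A \emph{pairwise balanced design} (PBD) is a GDD whose groups are singletons.

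\begin{lemma}[see \cite{BSH}]
\label{triangles}
A $4$-GDD of type $3^k$ exists for every $k \equiv 0,1 \pmod 4$. Equivalently, $kC_3$ is a leave for these $k$.
\end{lemma}

\begin{lemma}[Rees and Stinson, \cite{RS}]
Suppose $v \ge 3w+1$, where $v,w$ are both $1$ or $4 \pmod{12}$, or both $7$ or $10 \pmod{12}$. Then there is a PBD on $v$ points with one block of size $w$ and all other blocks of size four.
\end{lemma}

Delete a point of the large block and place a packing on the rest of that block. This gives the following.

\begin{cor}
\label{embed}
Let $H$ be a leave of order $w$, and let $n \ge 3w+3$. Suppose $n,w$ are both $0$ or $3 \pmod{12}$, or both $6$ or $9 \pmod{12}$. Then $H \cup \frac{n-w}{3}C_3$ is a leave.
\end{cor}

\subsection{The fundamental construction}

In Wilson's construction \cite{Wilson}, each point of a `master' GDD is replaced by a set of new points. We call this set a \emph{cell}, and its size is the \emph{weight} of the point. Each master block is replaced by a $4$-GDD, the \emph{ingredient}, whose groups are the cells on that block. The result is a $4$-GDD whose groups are the expanded master groups. Note that the ingredients may be labelled independently of each other.

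\subsection{Transversal designs and arcs}

A TD$(k,m)$ is a GDD of type $m^k$ with blocks of size $k$. One exists whenever $m \ge k-1$ is a prime power. There are also a TD$(9,36)$, and a TD$(5,m)$ for every $m \ge 11$; see \cite[\S III.3.6]{hcd}.

A maximal arc of degree $8$ in PG$(2,16)$ gives a PBD on $120$ points with blocks of size $8$; see \cite{Denniston}. The points of an external line divide its blocks into $17$ \emph{parallel classes}, each of which partitions the point set.

\subsection{Small leaves}

\begin{lemma}[Chang, Dukes and Feng, {\cite[Lemmas 3.1 and 3.2]{CDF}}]
\label{small}
\leavevmode
\begin{enumerate}
\item[(a)] Every $2$-regular graph of order $24$ is a leave.
\item[(b)] The graph $(9-2j)C_3 \cup jC_6$ is a leave for $1 \le j \le 4$.
\end{enumerate}
\end{lemma}

Part (a) is a computer result, which we quote as published and have not recomputed.\footnote{In the copy of the supplementary tables that we consulted, the block lists for $C_3 \cup 2C_5 \cup C_{11}$ and $C_3 \cup C_4 \cup C_{17}$ are misprinted. We rely on the published statement.}

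\section{Single switches}
\label{switches}

Suppose $xa$ and $yc$ are disjoint edges of a graph, while $xc$ and $ya$ are non-edges. The \emph{switch} $xa,yc \to xc,ya$ deletes the first two pairs and inserts the last two. It preserves degrees, and its inverse is again a switch.

We realize a switch in a leave by interchanging two points in six blocks. This is an analogue of cycle switching in Steiner triple systems \cite{GGM}.

\begin{lemma}
\label{gadget}
There are $4$-GDDs of types $12^4 6^1$, $12^4 9^1$, $12^5$ and $12^6$. Moreover, for each of these types, let $xa$ and $yc$ be pairs lying inside two different groups. Then some packing covers precisely $xa$, $yc$, and all pairs from different groups except $xc$ and $ya$.
\end{lemma}

\begin{proof}
We first find a master GDD with block sizes in $\{4,5\}$ and with groups one third as large as required. It will have points $X,A$ in the first specified group, points $Y,C$ in the second, and eight more points $P_{ij}$, such that the sets
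\begin{equation}
\label{six}
\begin{array}{lll}
\{X,C,P_{12},P_{13}\}, & \{X,P_{21},P_{22},P_{23}\}, & \{X,P_{31},P_{32},P_{33}\},\\
\{Y,A,P_{21},P_{31}\}, & \{Y,P_{12},P_{22},P_{32}\}, & \{Y,P_{13},P_{23},P_{33}\}
\end{array}
\end{equation}
lie in six different blocks.

For the first three types, delete a point $O$ from PG$(2,4)$ and use the lines through $O$ as groups. Choose $X$ and $Y$ in the specified groups. The nine points on no side of the triangle $OXY$ form a grid $(P_{ij})$, whose rows are collinear with $X$ and whose columns are collinear with $Y$. Any of the nine may be named $P_{11}$. Put $C=XP_{11} \cap OY$ and $A=YP_{11} \cap OX$. The sets (\ref{six}) use only two points from each of the groups containing $X$, $Y$ and $P_{11}$. Hence any one prescribed group can be truncated to size two or three without disturbing them.

For type $12^6$, give PG$(2,5)$ affine coordinates $(\xi,\eta)$. Delete $O=(0,0)$ and all six points of the line $\xi+\eta=1$. The lines through $O$ become six groups of size four, and the other lines become blocks of size five. Let $X$ and $Y$ be the horizontal and vertical points at infinity. Put $A=(4,0)$, $C=(0,2)$ and $P_{ij}=(\xi_j,\eta_i)$, where $(\xi_1,\xi_2,\xi_3)=(4,1,3)$ and $(\eta_1,\eta_2,\eta_3)=(2,1,4)$. Of these points only the unused $P_{11}$ has been deleted.

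Now give weight three, using ingredients of types $3^4$ and $3^5$. Select one point from each cell named in (\ref{six}), and denote it by the corresponding lower-case letter. After relabelling within groups, $x,a,y,c$ are the given points. Label the six relevant ingredients so that the selected points over each set in (\ref{six}) form a block. Finally, interchange $x$ and $y$ in these six blocks. Each $p_{ij}$ is still paired once with $x$ and once with $y$, while $xa,yc$ are covered in place of $xc,ya$.
\end{proof}

\begin{cor}
\label{hexagon}
If $4 \mid k$ and $k \ge 20$, then $C_6 \cup (k-2)C_3$ is a leave.
\end{cor}

\begin{proof}
For $k=20,24$, use Lemma~\ref{gadget} with type $12^5$ or $12^6$. Fill each group with a packing having leave $4C_3$, placed so that $xa$ and $yc$ belong to its triangles. For $k \ge 28$, apply Corollary~\ref{embed} to the leave $C_6 \cup 6C_3$ from Lemma~\ref{small}(a).
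\end{proof}

\section{Regular leaves}
\label{regular}

Say that $n$ is \emph{universal} if every $2$-regular graph of order $n$ is a leave. Two elements of a linearly ordered set are \emph{close} if their positions differ by at most three. We begin by showing that switches between close triangles are enough to build any $2$-regular graph.

\begin{lemma}
\label{faces}
Let $L$ be a $2$-regular graph of order $3u$. Then there is a simple graph $\Gamma$ on $\{1,\dots,u\}$, all of whose edges are close pairs, with the following property. A copy of $L$ is obtained from disjoint triangles $T_1,\dots,T_u$ by one switch for each $ij \in E(\Gamma)$. This switch deletes an edge of $T_i$ and an edge of $T_j$, and no edge is deleted by two switches.
\end{lemma}

\begin{proof}
We use face tracing, as in topological graph theory \cite{GT}. Take a connected simple plane graph of maximum degree at most three. Draw \emph{stubs} (dangling half-edges) so that each vertex $v$ meets exactly three half-edges. Let $T_v$ be the triangle on the three corners at $v$. Each edge of $T_v$ joins the two corners beside one half-edge.

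For every edge $vw$ of the plane graph, delete the corresponding edges of $T_v$ and $T_w$, and join the corners that lie along the same side of $vw$. This is a switch. After all the switches, two corners are adjacent exactly when they are consecutive around a face. So each face gives one cycle, whose length is the length of its boundary walk plus the number of its stubs.

The following table describes five such graphs. Each is the union of the listed walks. In the last two, the stubs at $a,b,c$ point into three different faces. In the last, the stubs at $b',c'$ point into the two pentagonal faces.

\begin{center}
\begin{tabular}{l|l|l|l}
lengths & graph & stubs & vertex order\\
\hline
$3$ & $a$ & & $a$\\
$4,5$ & $abca$ & $a$ inside; $b,c$ outside & $a,b,c$\\
$4,4,4$ & $pq,\ paq,\ pbq$ & one in each triangle & $a,p,q,b$\\
$5,5,5$ & $paq,\ pbq,\ pcq$ & as above & $a,p,q,b,c$\\
$7,7,7$ & $paq,\ pb'bq,\ pc'cq$ & as above & $a,p,b',q,c',b,c$
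\end{tabular}
\end{center}

In each case adjacent vertices are close in the given order.

Suppose a stub is replaced by a pendant path with $j$ new vertices. Its face gains $2j$ edge-sides and $j+1$ stubs, and loses one stub. The corresponding cycle is therefore lengthened by $3j$. By doing this at $a$, $b$ or $c$, we can lengthen the cycles in the table independently by arbitrary multiples of three, except for one of the three $4$-cycles in the third row. List the path at $a$ in reverse before $a$. List the paths at $b$ and $c$ at the end, alternating between them as long as both last. Adjacent vertices remain close.

Since $3$ divides the order of $L$, its cycles can be partitioned into sets whose lengths modulo $3$ are $(0)$, $(1,2)$, $(1,1,1)$ or $(2,2,2)$. Each set arises from one of the graphs just described. For $(1,1,1)$, use the third row if the set contains a $4$-cycle, and the fifth row otherwise. Let $\Gamma$ be the disjoint union of these graphs, listed one after another.
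\end{proof}

Next we distribute the switches among the blocks of a PBD.

\begin{lemma}
\label{ordered}
Suppose a PBD on $u$ points has all block sizes $0$ or $1 \pmod 4$. Suppose its points can be ordered so that every block $B$ containing a close pair satisfies one of the following:
\begin{enumerate}
\item[(i)] $|B|=8$;
\item[(ii)] $|B|=9$, and the close pairs in $B$ are disjoint;
\item[(iii)] $4$ divides $|B|$, $|B| \ge 20$, and $B$ contains just one close pair.
\end{enumerate}
Then $3u$ is universal.
\end{lemma}

\begin{proof}
Number the points $1,\dots,u$ in order. Given $L$, take $\Gamma$ and the triangles $T_i$ from Lemma~\ref{faces}. For a block $B$, form $L_B$ from the triangles $T_i$, $i \in B$, by performing only the switches that belong to edges of $\Gamma$ inside $B$. Then $L_B$ is a leave. This follows from Lemma~\ref{triangles} if there are no such edges. Otherwise it follows from Lemma~\ref{small}(a), Lemma~\ref{small}(b) or Corollary~\ref{hexagon}, in cases (i), (ii), (iii) respectively.

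Take the union, over all $B$, of packings with leaves $L_B$. A pair meeting two different triangles belongs to the point set of exactly one of these packings, and is uncovered there exactly when it is an edge of $L$. An edge of $T_i$ is covered by the packing for $B$ exactly when a switch inside $B$ deletes it. This happens for no $B$ if the edge survives in $L$, and for exactly one $B$ otherwise. Thus the union is a packing with leave $L$.
\end{proof}

A suitable order can be found greedily when most points lie on disjoint blocks of size eight.

\begin{lemma}
\label{rows}
Suppose a PBD on $u$ points has all block sizes $0$ or $1 \pmod 4$. Suppose its point set consists of disjoint blocks $R_1,\dots,R_m$ of size eight, called rows, further points $w_1,\dots,w_r$ with $0 \le r<m$, and possibly one more point $\infty$. Assume that
\begin{itemize}
\item each point of a row is joined, by blocks of size $8$ or $9$, to all but at most one point of any other row;
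\item every block joining some $w_i$ to a row has size $9$; and
\item every block joining $\infty$ to a row has size at least $20$ and divisible by $4$.
\end{itemize}
Then $3u$ is universal.
\end{lemma}

\begin{proof}
List the points as $\infty,R_1,w_1,R_2,w_2,\dots,R_m$, omitting those that do not exist. Order $R_1$ arbitrarily. Once $R_i$ is ordered, choose the $j$th point of $R_{i+1}$, for $j=1,2,3$, subject to two rules.
\begin{itemize}
\item It is joined by blocks of size $8$ or $9$ to the points of $R_i$ close to it.
\item It lies on no block through $w_i$ and one of the last three points of $R_i$.
\end{itemize}
If $w_i$ exists, the rules and the earlier choices exclude at most $(3-j)+3+(j-1)=5$ points. If not, they exclude at most $(4-j)+(j-1)=3$. So a choice is always available. Order the rest of $R_{i+1}$ arbitrarily.

A close pair containing $\infty$ lies in a block satisfying (iii) of Lemma~\ref{ordered}, because all other close pairs lie in blocks of size $8$ or $9$. Suppose a block of size $9$ contained two intersecting close pairs. Their three points lie within seven consecutive positions, and no two of them share a row. They must therefore be $w_i$, one of the last three points of $R_i$, and one of the first three points of $R_{i+1}$, for some $i$. The second rule forbids this, so Lemma~\ref{ordered} applies.
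\end{proof}

\begin{prop}
\label{intervals}
Suppose a TD$(9,m)$ exists and $u \equiv 0,1 \pmod 4$. Then $3u$ is universal in each of the following cases:
\begin{enumerate}
\item[(a)] $m \equiv 0,1 \pmod 4$ and $8m \le u \le 9m-1$;
\item[(b)] $m \equiv 3 \pmod 4$, $m \ge 19$ and $8m+1 \le u \le 9m$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), truncate the ninth group to $r=u-8m$ points. In case (b), truncate it to $r=u-8m-1$ points and adjoin a common point $\infty$ to all nine groups. Now regard the groups as blocks, discarding any of size less than two. This gives a PBD on $u$ points with block sizes $0$ or $1 \pmod 4$. Since $r<m$, some point was deleted, and the $m$ blocks that passed through it serve as rows in Lemma~\ref{rows}.
\end{proof}

A few more orders are handled individually.

\begin{lemma}
\label{sporadic}
The order $3u$ is universal for $u \in \{57,81,117,120,121,124,125,172\}$.
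\end{lemma}

\begin{proof}
For $u=57$, apply Lemma~\ref{ordered} to PG$(2,7)$, with any order.

For $u=120+r$ with $r \in \{0,1,4,5\}$, start from the resolvable design on $120$ points. Adjoin a point $w_i$ to all blocks of the $i$th parallel class, $1 \le i \le r$, and add the block $\{w_1,\dots,w_r\}$ if $r>1$. Another parallel class provides the rows for Lemma~\ref{rows}.

For $u=81$, use the affine difference set (in the sense of Bose \cite{Bose})
$$D=\{0,2,6,11,18,19,33,54,57\} \subset \Z_{80}.$$
Its differences are the non-multiples of $10$, each occurring once. The translates of $D$ and the ten sets $\{\infty\} \cup (i+10\Z_{80})$ therefore form a PBD with block size $9$. Order its points as $\infty,0,1,\dots,79$. A block through $\infty$ has at most one close pair. In a translate of $D$, close pairs can come only from the disjoint pairs $\{0,2\}$, $\{18,19\}$ and $\{54,57\}$. So Lemma~\ref{ordered} applies.

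For $u=117$ and $172$, let $m=13$ and $19$ respectively. The lines $\eta=\alpha\xi+\beta$ form a TD$(9,m)$ on $\{0,\dots,8\} \times \Z_m$. Turn its groups into blocks, adjoining a common point $\infty$ when $m=19$. Put the point $(\xi,\xi^2+6z)$ in position $9z+\xi$, for $0 \le z<m$, and put $\infty$ first. A block arising from a group has no close pair, except possibly one containing $\infty$.

Suppose a line contained two intersecting close pairs. Then it has three points whose successive positions differ by at most three. These cannot all have the same $z$, since a line meets a parabola at most twice. So two of them, with abscissae $\xi_1,\xi_2$, share a value $z$, and the third, with abscissa $\xi_3$, has the value $z \pm 1$. Collinearity gives
$$(\xi_3-\xi_1)(\xi_3-\xi_2) \equiv \pm 6 \pmod m.$$
The condition on positions makes the left side equal to $d(d-e)$, with $d \in \{6,7,8\}$ and $e \in \{1,2,3\}$. It is thus one of $18,24,28,30,35,40,42,48,56$. None of these is $\pm6$ modulo $13$ or $19$, so Lemma~\ref{ordered} applies again.
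\end{proof}

\begin{thm}
\label{main}
Let $n \equiv 0,3 \pmod{12}$ and $n \ge 555$. Then every $2$-regular graph of order $n$ is the leave of an MP$(n,4)$. The same holds for $n=171$, and for all $n \equiv 0,3 \pmod{12}$ with $192 \le n \le 243$ or $312 \le n \le 516$.
\end{thm}

\begin{proof}
Write $n=3u$. We must treat $u=57$ and the values $u \equiv 0,1 \pmod 4$ with $64 \le u \le 81$, $104 \le u \le 172$ or $u \ge 185$. Proposition~\ref{intervals} covers the following ranges.

\begin{center}
\begin{tabular}{c|c||c|c||c|c}
$m$ & $u$ & $m$ & $u$ & $m$ & $u$\\
\hline
8 & 64--71 & 23 & 185--207 & 37 & 296--332\\
9 & 72--80 & 25 & 200--224 & 41 & 328--368\\
13 & 104--116 & 27 & 217--243 & 43 & 345--387\\
16 & 128--143 & 29 & 232--260 & 47 & 377--423\\
17 & 136--152 & 32 & 256--287 & 53 & 424--476\\
19 & 153--171 & 36 & 288--323 & &
\end{tabular}
\end{center}

Together with Lemma~\ref{sporadic}, this settles all required $u \le 476$.

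For $u \ge 477$, let $p \ge 53$ be the largest prime not exceeding $u/9$, and let $m$ be the next prime. Breusch \cite{Breusch} proved that $(x,9x/8]$ contains a prime for every $x \ge 48$. Since $9p/8$ is not an integer, we get $8m<9p \le u<9m$. Proposition~\ref{intervals} now applies.
\end{proof}

\begin{ex}
Take $L=C_7 \cup 37C_5$, of order $192$. The graph $\Gamma$ consists of twelve copies of $K_{2,3}$, each giving $3C_5$, and a triangle with a pendant vertex, giving $C_7 \cup C_5$. Identify its $64$ vertices with the points of AG$(2,8)$ in any way. Each of the $72$ lines then determines a $2$-regular graph of order $24$. Packings with these $72$ leaves combine to form an MP$(192,4)$ with leave $L$.
\end{ex}

\section{Other congruence classes}
\label{other}

\subsection{Irregular leaves}

Now let $n \equiv 6,9 \pmod{12}$. The vertices of large degree will be supplied by one of three graphs, which we call \emph{cores}:
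\begin{itemize}
\item $F$, consisting of four triangles with one common vertex;
\item $J$, consisting of an edge $st$ and four common neighbours of $s$ and $t$;
\item $\Theta$, obtained from $J$ by replacing the edge $st$ with a path $spqrt$.
\end{itemize}

\begin{lemma}
\label{cores}
Let $h \equiv 6,9 \pmod{12}$ and $h \ge 165$. A graph of order $h$ consisting of one core and disjoint triangles is a leave.
\end{lemma}

\begin{proof}
One block on six points has leave $J$. Next, add a point to a TD$(4,11)$, and fill each group together with this point by a packing with leave $4C_3$. The result has order $45$ and leave $F \cup 12C_3$. Finally, apply Lemma~\ref{gadget} with type $12^4 6^1$, filling the groups with leaves $4C_3$ and $J$. Arrange that $xa=st$ and that $yc$ lies in one of the triangles. The result has order $54$ and leave $\Theta \cup 15C_3$. Since $165=3 \cdot 54+3$, Corollary~\ref{embed} finishes the proof.
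\end{proof}

\begin{thm}
\label{irregular}
Let $n \equiv 6,9 \pmod{12}$ and $n \ge 2421$. Then every simple graph $L$ of order $n$ with degree sequence $8,2,\dots,2$ or $5,5,2,\dots,2$ is the leave of an MP$(n,4)$.
\end{thm}

\begin{proof}
Write $n=48m+h$ with $m \ge 47$ and $165 \le h \le 210$. We use switches to break $L$ into four $2$-regular graphs of order $12m$ and one graph from Lemma~\ref{cores}. We then undo these switches inside a GDD. Edges inserted by a switch are called \emph{new}.

\smallskip
{\sc Step 1}: cutting $L$ into four parts.
Let $S$ be the set of vertices of degree greater than two. The components of $L-S$ are cycles and at most five paths. List $S$ first, and then the vertices of the paths by increasing distance from $S$. Continue with the cycles, longest first, listing each by increasing distance from one of its vertices. At most ten vertices have any given distance from $S$, so adjacent vertices are fewer than $20$ places apart in the list.

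For $j=1,2,3$, consider the first $\lceil jn/4 \rceil$ vertices. This set splits either at most five paths or one cycle, and what it omits from a split component is a path. If it contains only one or two vertices of a cycle, extend it to contain three. Then absorb any omitted path having only one or two vertices. At most ten vertices have been added; call the resulting set $I_j$. Exactly two edges of each component that is still split leave $I_j$. Their ends in $I_j$ are distinct and non-adjacent, and so are their other ends. Switch these two edges for one edge inside $I_j$ and one outside.

Let $L'$ be the result of all these switches. Put $U_j=I_j \setminus I_{j-1}$, where $I_0=\emptyset$ and $I_4=V(L)$. As $n/4>600$, the three cuts affect disjoint portions of the list, far from its beginning. Hence $L'$ has no edge between different sets $U_j$, the new edges are disjoint, and each $U_j$ contains at most ten of them. Also $\big||U_j|-n/4\big|<11$.

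\smallskip
{\sc Step 2}: choosing a core.
We select a core and identify some of its vertices with vertices of $U_1$, which we call \emph{prescribed}. If $L$ has a vertex of degree eight, use $F$ with that vertex as its centre. Otherwise $S=\{s,t\}$, and there are two cases.

Suppose first that $s$ and $t$ are joined by four paths of length two and a fifth path of length two or three. Their component has $7$ or $8$ vertices. As $3 \mid n$, the longest cycle of $L-S$ has length at least four. Use $\Theta$, prescribing $s$, $t$, four common neighbours, and the first two listed vertices of that cycle as $q,r$.

In every other case use $J$, prescribing $s$, $t$ and all their common neighbours, of which there are at most four. If $st \notin E(L)$, then $s$ and $t$ have non-common neighbours $s'$ and $t'$, respectively, with $s't' \notin E(L)$. With four common neighbours, this holds because we are not in the first case. With fewer, $t$ has at least two non-common neighbours, and any $s'$ is adjacent to at most one of them.

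\smallskip
{\sc Step 3}: extracting small components.
For $j=1,2,3$ choose $k_j \in \{3,4,5\}$ with $k_j \equiv |I_j| \pmod 3$, and put $k_0=k_4=0$. The four numbers
$$h_j=|U_j|-12m-k_j+k_{j-1}$$
are multiples of three with sum $h$. Since $|h_j-h/4|<16$, we have $27 \le h_j \le 66$.

Choose $Z_j \subset U_j$ of size $h_j+k_j \le 71$, with $Z_1$ containing the prescribed vertices. Each non-prescribed vertex of $Z_j$ is required to have distance at least four in $L'$ from the rest of $Z_j$, and distance at least two from the ends of the new edges. A greedy choice works. Indeed, $S$ and the prescribed common neighbours exclude at most $32$ vertices, each new edge excludes at most four, and each other chosen vertex excludes at most seven. The total is at most $32+40+7 \cdot 70=562<|U_j|$.

Let $G_j$ be a graph on $Z_j$ whose components are a cycle $Q_j$ of length $k_j$ (if $j \le 3$), the core (if $j=1$), and triangles. Prescribed vertices take their assigned roles. Then $G_j$ contains $L'[Z_j]$, and each vertex of $Z_j$ has the same degree in $G_j$ as in $L'$. At each $x \in Z_j$ we can therefore match the incident edges of $E(G_j) \setminus E(L')$ bijectively with the $L'$-neighbours of $x$ outside $Z_j$. If $st$ is such an edge, match it with $s'$ and $t'$.

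Let $xa \in E(G_j) \setminus E(L')$ be matched with $c$ at $x$ and with $y$ at $a$. Perform the switch $xc,ya \to xa,yc$, and call $yc$ the \emph{partner} of $xa$. The vertices $y,c$ are distinct and non-adjacent, because either $xa=st$ or $x,a$ have distance at least four. The partners avoid the ends of the new edges of Step 1. A vertex outside $Z_j$ has at most one neighbour in $Z_j$, unless it is a fifth common neighbour of $s$ and $t$. So the partners are disjoint, except that those of $sp$ and $rt$ may share one vertex.

Let $L^*$ be the graph obtained after all these switches. Put
$$V_j=(U_j \setminus Z_j) \cup V(Q_{j-1}), \qquad W=\bigcup_{j=1}^4 \big(Z_j \setminus V(Q_j)\big),$$
where $Q_0$ and $Q_4$ are empty. Then $|V_j|=12m$, $|W|=h$, and $L^*$ has no edge between these five sets. Each $L^*[V_j]$ is a leave by Theorem~\ref{main}, and $L^*[W]$ is a leave by Lemma~\ref{cores}.

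Every switch of Step 1 or Step 3 has created one edge in some $V_j$ and one edge in $V_{j+1}$ or $W$. Call the first \emph{movable} and the second \emph{anchored}. Each $V_j$ contains at most $5+(h_j+k_j+3) \le 79$ movable edges. Apart from the one possible coincidence just noted, a movable edge is disjoint from all other new edges.

\smallskip
{\sc Step 4}: assigning a master block to each switch.
Partition $W$ into cells of size $6$ or $9$ so that each new edge in $W$ lies in a cell. A core $F$ or $J$ forms a cell by itself. For $\Theta$, one cell contains $s,p,q$ and three of the common neighbours, and another contains $r,t$, the fourth common neighbour and a triangle. The remaining triangles are taken two or three at a time. The number $g$ of cells satisfies $19 \le g \le 35$, and each cell has at most twelve new edges.

Truncate the fifth group of a TD$(5,m)$ to $g$ points, and identify these with the cells of $W$. Regard each point of the $j$th group, $j \le 4$, as an empty cell with room for twelve vertices of $V_j$. For $j=2,3,4$, \emph{reserve} two cells of group $j$. Put $Q_{j-1}$ in one, and the at most five other anchored edges of $V_j$ in the other.

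For each switch we now choose an unused master block of size five through the cell containing its anchored edge. The block must contain no other reserved cell. We put the movable edge, which lies in $V_j$ say, into the cell where the block meets group $j$, so that cell must have room for it. The choices are made in three rounds.

First take the switches anchored in reserved cells. Such a cell lies on $g \ge 19$ blocks of size five. At most four contain another reserved cell, and at most four others have been used. At most one leads to a cell without room, since this round puts at most ten edges in each group.

Next, if the partners of $sp$ and $rt$ meet, put both in one empty cell of the first group. The blocks joining it to the two cells containing $sp$ and $rt$ must avoid the six reserved cells. This excludes at most twelve cells, and at most ten more are non-empty, so a choice exists. The two blocks are distinct and unused.

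Last take the remaining switches. A cell of $W$ lies on $m \ge 47$ blocks, all of size five. At most six contain a reserved cell, and at most eleven others have been used. At most $\lfloor 2 \cdot 79/11 \rfloor=14$ further blocks lead to a cell without room. So a block is again available.

Distribute the unplaced vertices of each $V_j$ arbitrarily among the vacant places in group $j$.

\smallskip
{\sc Step 5}: assembling the packing.
Apply the fundamental construction with these cells, using ingredients of types $12^4$, $12^4 6^1$ and $12^4 9^1$. On the block assigned to a switch $xc,ya \to xa,yc$, use instead the packing from Lemma~\ref{gadget}, which covers $xa,yc$ and misses $xc,ya$. Fill $V_1,\dots,V_4$ and $W$ with packings whose leaves are the corresponding parts of $L^*$.

The fillings miss exactly the edges of $L^*$. Each new edge is covered once by the ingredient for its switch. The uncovered pairs between the five sets are exactly the edges deleted from $L$. We therefore have a packing with leave $L$.
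\end{proof}

\subsection{Summary}

Table~\ref{status} compares the bounds. The first row is from \cite{CDF}. Taken together, the rows show that \emph{every admissible graph of order at least $2421$ is a leave}.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & admissible graphs & known from \cite{CDF} & here\\
\hline
$1,2 \pmod 3$ & at most two & $n \ge 94$ & \\
$0,3 \pmod{12}$ & $2$-regular & $n>10^7$ & $n \ge 555$\\
$6,9 \pmod{12}$ & $8,2,\dots,2$ or $5,5,2,\dots,2$ & no explicit bound & $n \ge 2421$\\
\hline
\end{tabular}
\medskip
\caption{Orders for which all admissible graphs are leaves}
\label{status}
\end{table}

We expect that every $n \equiv 0,3 \pmod{12}$ with $n \ge 24$ is universal. The orders in these classes that we have not settled are the $42$ values with
$$27 \le n \le 168, \qquad n=180,183, \qquad 252 \le n \le 303, \qquad 519 \le n \le 552.$$

\end{document}
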